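\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!50!black,citecolor=blue!50!black,urlcolor=blue!50!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Prob}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\CBF}{C_{\mathrm{BF}}}
\newcommand{\kX}{\mathsf{X}}
\newcommand{\kO}{\mathsf{O}}
\newcommand{\kH}{\mathsf{H}}
\newcommand{\kP}{\mathsf{P}}
\newcommand{\kT}{\mathsf{T}}

\title[One square and the four-roll game]{One square and the exact largest probability in the four-roll game}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

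\begin{abstract}
Can the supremum of $\Prob[X_1+X_2+X_3<2X_4]$ over nonnegative iid random variables be determined by hand? Bellec and Fritz conjectured its value, $0.4006953723\ldots$, and Zaytsev and Bellec proved the conjecture with a machine-checked certificate: four positive semidefinite matrices over a quartic field, tested on $259$ patterns. We give a short proof that needs no computer. We divide triples of numbers into five kinds and give each point of a triple a score. The nonnegativity of a single square then reduces the upper bound to an inequality about four numbers, which takes about a page to prove. The argument applies directly to laws with atoms, and it also shows that the supremum is not attained.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
{\small\tableofcontents}

%======================================================================
\section{Introduction and main results}
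%======================================================================

\subsection*{The four-roll game}
For a law $\mu$ on $[0,\infty)$ and independent draws $X_1,\dots,X_4$ from $\mu$, put
\[
  W(\mu)=\Prob[X_1+X_2+X_3<2X_4],\qquad C=\sup_\mu W(\mu).
\]
The problem of finding $C$ was posed by Fritz \cite{MO} in 2024. Bellec and Fritz \cite{BF}, with an improvement due to V.~Yu, constructed laws showing that $C$ is at least
\begin{equation}\label{eq:CBF}
  \CBF=\sup_{0<p<1}f(p)=0.4006953723\ldots,
  \qquad f(p)=\frac{p(2-p)}{1+p+p^2+p^3}.
\end{equation}
They also proved $C<0.417$ and conjectured that $C=\CBF$.

Zaytsev and Bellec \cite[Theorem~1.1]{ZB} settled the conjecture and verified their proof in Lean~4. Their upper bound records twenty signs on a sample of four points. A list of $259$ sign patterns is shown to be exhaustive by $871$ infeasibility witnesses. Four positive semidefinite matrices, of sizes $15$ to $21$ and with entries in a quartic number field, are then tested against each pattern. In this note we replace all of these data by one table with five rows.

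\subsection*{The idea}
Say that one of four numbers \emph{wins} if twice its value exceeds the sum of the other three, and let $N$ be the number of winners. For an iid sample, $\E N=4W(\mu)$. We construct a function $Q$ of four numbers such that
\[
  \E Q\ge0\quad\text{for every iid sample},
  \qquad N+Q\le4\CBF\quad\text{at every point}.
\]
The first property holds because $\E Q$ is the mean of a square. The second depends on what the square is allowed to see. For a triple $x\le y\le z$, it sees whether $y$ lies above the midpoint of $x$ and $z$, and where $2x$ lies relative to $y$ and $z$. These comparisons combine well with the inequality of the game. For example, adding $a+d<2b$, $b+d<2c$ and $c\le 2a$ gives $2d<a+b+c$, so that $d$ does not win.

\subsection{Results}

\begin{theorem}[The four-roll game; Zaytsev and Bellec]\label{thm:main}
$C=\CBF$.
\end{theorem}

We prove both inequalities from scratch. The only numerical information we use about the constant is that $\CBF\ge f(1/2)=2/5$. Whether suprema of this kind are attained is a question raised in \cite{BF}, and for $C$ our proof answers it.

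\begin{corollary}[No optimal law]\label{cor:strict}
Every law $\mu$ on $[0,\infty)$ has $W(\mu)<\CBF$.
\end{corollary}

The paper \cite{ZB} also treats other coefficients and the game with two summands. Those results are outside the scope of this note.

\subsection*{Related work}
\emph{Exchangeability and squares.} The upper bounds of \cite{BF} use only the symmetry of an iid sample, by an argument that goes back to Lacker \cite{Lacker}. Adding squares of conditional expectations is Razborov's method of flag algebras \cite{Razborov}. It was applied to the present problem in \cite{ZB} and, as reported there, independently by Tomar, who obtained $C\le0.40069634$ from nine sample points.

\emph{What we borrow.} Our square is a flag-algebra square with two roots and one further point, which is the format of the exact certificate in \cite[Section~4.3]{ZB}. We take three more ideas from that paper. One is to compare a point with twice another in order to detect scales. Another is to score the points of a triple by kind and position \cite[Section~3.1]{ZB}. The third is to choose a rank-one certificate that vanishes on the extremal construction, as is done for two summands in \cite[Section~4.1]{ZB}. The laws in our lower bound are those of \cite{BF}.

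\emph{What is new here.} The flags in the exact certificate of \cite{ZB} record only ratios of pairs, with cutoffs $7/6$, $3/2$ and $2$. We keep the cutoff $2$ and replace the other two by the midpoint comparison. With this change a single square suffices, its coefficients come from factoring a cubic, and no enumeration of sign patterns is needed.

%======================================================================
\section{AI usage and verification}
%======================================================================

This note, including its proof, was produced by an AI model. No program was used to find or to check the proof, and it has not been formalized. Every step is written out below, and no step relies on a cited result. Decimal values are given only for orientation.

%======================================================================
\section{The method: One square on triples}\label{sec:method}
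%======================================================================

Throughout, we put $\lambda=4\CBF-1$.

\subsection{Four constants}
The scores come from the fact that $\CBF$ is a maximum.

\begin{lemma}\label{lem:constants}
We have $3/5\le\lambda<1$, and there are real numbers
\begin{equation}\label{eq:order}
  0<\alpha<\beta<\gamma<\delta<2\beta
\end{equation}
such that
\begin{equation}\label{eq:identities}
  6\gamma^2=\lambda+1,\qquad 3\beta^2=\lambda,\qquad
  3\alpha^2-3\gamma\delta=\delta^2-4\alpha\beta=\lambda-1.
\end{equation}
\end{lemma}

\begin{proof}
Since $f(0)=0$, $f(1/2)=2/5$ and $f(1)=1/4$, the supremum in \eqref{eq:CBF} is attained in $(0,1)$, and $\lambda\ge3/5$. For $u>0$,
\[
  f\Bigl(\frac1{1+u}\Bigr)=\frac{(1+u)(1+2u)}{u^3+4u^2+6u+4}.
\]
Clearing the denominator in $4f\le\lambda+1$ shows that the cubic
\[
  g(u)=(\lambda+1)u^3+4(\lambda-1)u^2+6(\lambda-1)u+4\lambda
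\]
is nonnegative on $(0,\infty)$ and vanishes at some $\theta>0$. Hence it has a negative coefficient, so $\lambda<1$, and $\theta$ is a double root. Put
\[
  \beta=\sqrt{\lambda/3},\qquad \gamma=\sqrt{(\lambda+1)/6},\qquad
  \alpha=\beta/\theta,\qquad \delta=\theta\gamma.
\]
The leading and constant coefficients of $g$ determine its remaining factor:
\[
  g(u)=(u-\theta)^2\bigl((\lambda+1)u+4\lambda/\theta^2\bigr)
      =6u(\gamma u-\delta)^2+12(\alpha u-\beta)^2.
\]
Comparing coefficients gives \eqref{eq:identities}.

Next, $\lambda<1$ gives $\beta<\gamma$. We also have
\[
  3\gamma^2-3\beta^2=\frac{1-\lambda}2<1-\lambda=3\theta\gamma^2-\frac{3\beta^2}{\theta^2},
\]
which forces $\theta>1$. Thus $\alpha<\beta$ and $\gamma<\delta$. Finally, $\delta^2<4\alpha\beta<4\beta^2$.
\end{proof}

Numerically, $\lambda\approx0.603$ and $(\alpha,\beta,\gamma,\delta)\approx(0.404,0.448,0.517,0.573)$.

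\subsection{Triples and their scores}
Call a triple $0\le x\le y\le z$ \emph{high} if $x+z<2y$, and \emph{low} otherwise. Table~\ref{tab:scores} refines this into five kinds and assigns scores $[xyz]_1$, $[xyz]_2$, $[xyz]_3$ to the points $x$, $y$, $z$, respectively.

\begin{table}[ht]
\centering
\begin{tabular}{cll@{\qquad}ccc}
\toprule
kind & \multicolumn{2}{l}{definition} & $[xyz]_1$ & $[xyz]_2$ & $[xyz]_3$\\
\midrule
$\kX$ & low,  & $2x<z$       & $-\beta$  & $-\beta$ & $0$\\
$\kO$ & low,  & $z\le2x$     & $0$       & $0$      & $0$\\
$\kH$ & high, & $2x<y$       & $-\delta$ & $\alpha$ & $\alpha$\\
$\kP$ & high, & $y\le2x<z$   & $\beta$   & $\beta$  & $0$\\
$\kT$ & high, & $z\le2x$     & $\gamma$  & $\gamma$ & $\gamma$\\
\bottomrule
\end{tabular}
\vspace{6pt}
\caption{The five kinds of sorted triple and the scores of their points.}
\label{tab:scores}
\end{table}

Equal points receive equal scores. Indeed, if $x=y$ the triple is low, and if $y=z$ its kind is neither $\kX$ nor $\kP$. So for any nonnegative $x_1,x_2,x_3$ we may define $v(x_1,x_2;x_3)$ to be the score of $x_3$ in the triple that they form. The function $v$ is bounded, measurable and symmetric in its first two arguments.

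\subsection{The square}
For four nonnegative numbers put
\[
  Q(x_1,x_2,x_3,x_4)=\sum_{1\le i<j\le4}v(x_i,x_j;x_k)\,v(x_i,x_j;x_l),
\]
where $k,l$ are the two indices other than $i,j$. This is a symmetric function.

\begin{lemma}\label{lem:square}
If $X_1,\dots,X_4$ are nonnegative and iid, then $\E\,Q(X_1,\dots,X_4)\ge0$.
\end{lemma}

\begin{proof}
The six terms have the same mean. Given $X_1$ and $X_2$, the variables $v(X_1,X_2;X_3)$ and $v(X_1,X_2;X_4)$ are independent and identically distributed. Therefore
\[
  \E Q=6\,\E\Bigl[\E\bigl[v(X_1,X_2;X_3)\mid X_1,X_2\bigr]^2\Bigr]\ge0.\qedhere
\]
\end{proof}

%======================================================================
\section{The exact value of the four-roll supremum}\label{sec:exact}
%======================================================================

\subsection{An inequality for four numbers}
Let $0\le a\le b\le c\le d$. Neither $a$ nor $b$ can win, because $c+d\ge2b$. So
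\[
  N=\mathbf 1\{a+b+c<2d\}+\mathbf 1\{a+b+d<2c\},
\]
and the second inequality implies the first. Each of the six terms of $Q$ pairs two of the four triples $abc$, $abd$, $acd$, $bcd$, and multiplies the scores of the points that they do not share:
\begin{equation}\label{eq:Q}
\begin{aligned}
  Q={}&[abc]_3[abd]_3+[abc]_2[acd]_3+[abc]_1[bcd]_3\\
      &+[abd]_2[acd]_2+[abd]_1[bcd]_2+[acd]_1[bcd]_1.
\end{aligned}
\end{equation}

\begin{proposition}\label{prop:pointwise}
For all $0\le a\le b\le c\le d$ we have $N+Q\le\lambda+1$.
\end{proposition}

\begin{proof}
We use three observations.
\begin{enumerate}
\item[(i)] \emph{If $N=2$, then $acd$ is $\kH$, $bcd$ is high, and $abc$ is not $\kP$.} The inequality $a+b+d<2c$ makes $acd$ and $bcd$ high. It also gives $a+b<c$, and so $2a<c$. If $abc$ is high, then $2a+b<a+c<2b$, so $2a<b$ and $abc$ is $\kH$.
\item[(ii)] \emph{If $abc$ is high, then $bcd$ is not $\kH$.} This holds because $c<2b$.
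\item[(iii)] \emph{If $abd$ is high, then $abc$ is high and $bcd$ is $\kO$ or $\kT$.} This holds because $a+c\le a+d<2b$, and in particular $d<2b$.
\end{enumerate}
We now split according to the kind of $acd$. In Cases 1--3, (i) gives $N\le1$. There it suffices to prove either that $Q\le\lambda$, or that $N=0$ and $Q\le\lambda+1$. Note that $\gamma^2=(\lambda+1)/6<\lambda$.

\medskip\noindent\emph{Case 1: $acd$ is low.}
From $2c\le a+d$ we see that $abd$ and $bcd$ are low as well. The third score of a low triple is $0$, so the first line of \eqref{eq:Q} vanishes. The second line is at most $3\beta^2=\lambda$.

\medskip\noindent\emph{Case 2: $acd$ is $\kT$.}
Here $d\le2a$, so all four triples are $\kO$ or $\kT$. If $k$ of them are $\kT$, then $Q=\binom k2\gamma^2$. For $k\le2$ this is less than $\lambda$. For $k\ge3$, either $abd$ is high or both $abc$ and $bcd$ are high. In the first case $a+d<2b\le b+c$. In the second, adding $a+c<2b$ and $b+d<2c$ again gives $a+d<b+c$. Hence $a+b+c>2a+d\ge2d$. So $N=0$, while $Q\le6\gamma^2=\lambda+1$.

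\medskip\noindent\emph{Case 3: $acd$ is $\kP$.}
Here $c\le2a<d$. So $abc$ is $\kO$ or $\kT$, $abd$ is $\kX$ or $\kP$, and
\[
  Q=[abc]_1[bcd]_3+\beta[abd]_2+[abd]_1[bcd]_2+\beta[bcd]_1.
\]
Since $c\le2b$, the triple $bcd$ is not $\kH$, and so $[bcd]_1=[bcd]_2$. If $abd$ is $\kX$, the last two terms cancel and $Q\le\gamma^2-\beta^2<\lambda$. If $abd$ is $\kP$, then (iii) shows that $abc$ is $\kT$ and leaves two possibilities for $bcd$.
\begin{itemize}
\item If $bcd$ is $\kO$, then $Q=\beta^2<\lambda$.
\item If $bcd$ is $\kT$, then $Q=(\beta+\gamma)^2<6\gamma^2=\lambda+1$. Adding $a+d<2b$, $b+d<2c$ and $c\le2a$ gives $2d<a+b+c$, so $N=0$.
\end{itemize}

\medskip\noindent\emph{Case 4: $acd$ is $\kH$.}
Here $2a<c$, so each of $abc$ and $abd$ is $\kX$, $\kH$ or $\kP$, and
\[
  Q=[abc]_3[abd]_3+\alpha\bigl([abc]_2+[abd]_2\bigr)
    -\delta[bcd]_1+[abd]_1[bcd]_2+[abc]_1[bcd]_3.
\]
It suffices to prove either that $Q\le\lambda-1$, or that $N\le1$ and $Q\le\lambda$. By (i), $N\le1$ whenever $bcd$ is low or $abc$ is $\kP$.

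Suppose first that $abd$ is high. By (iii), $abc$ is high and $bcd$ is $\kO$ or $\kT$. The triples $abc$ and $abd$ are both $\kH$ if $2a<b$, and both $\kP$ otherwise.
\begin{itemize}
\item If both are $\kH$ and $bcd$ is $\kO$, then $N\le1$ and $Q=3\alpha^2<3\beta^2=\lambda$.
\item If both are $\kH$ and $bcd$ is $\kT$, then $Q=3\alpha^2-3\gamma\delta=\lambda-1$.
\item If both are $\kP$, then $N\le1$, and $Q$ equals $2\alpha\beta$ or $2\alpha\beta+\gamma(2\beta-\delta)$. Since $\gamma(2\beta-\delta)<\gamma(2\beta-\gamma)\le\beta^2$, we get $Q<3\beta^2=\lambda$.
\end{itemize}

Suppose now that $abd$ is $\kX$. Then
\[
  Q=\alpha\bigl([abc]_2-\beta\bigr)-\delta[bcd]_1-\beta[bcd]_2+[abc]_1[bcd]_3,
\]
and the first term is at most $0$. Also, $\lambda\ge3/5$ gives $-2\beta^2=-2\lambda/3\le\lambda-1$.
\begin{itemize}
\item If $bcd$ is low, then $N\le1$ and $Q\le\beta\delta+\beta^2<3\beta^2=\lambda$.
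\item If $bcd$ is $\kH$, then $abc$ is $\kX$ by (ii), and $Q=\delta^2-4\alpha\beta=\lambda-1$.
\item If $bcd$ is $\kP$, then $Q\le-\beta\delta-\beta^2<-2\beta^2\le\lambda-1$.
\item If $bcd$ is $\kT$, then $Q\le\gamma([abc]_1-\delta-\beta)$. When $abc$ is $\kP$, this gives $Q<0$, and $N\le1$. Otherwise $[abc]_1<0$, so $Q<-2\beta^2\le\lambda-1$.\qedhere
\end{itemize}
\end{proof}

\subsection{The matching construction}
For completeness we include the lower bound of \cite{BF}, written as one recursive step.

\begin{proposition}\label{prop:lower}
$C\ge f(p)$ for every $0<p<1$.
\end{proposition}

\begin{proof}
Put $q=1-p$, and fix a law $\mu$, an integer $n\ge3$ and $\varepsilon>0$. Define a new law as follows. With probability $p$ a draw is \emph{small}, and equals $\varepsilon$ times a draw from $\mu$. With probability $q$ it is \emph{large}, and is uniform on $\{1-2^{-k}:1\le k\le n\}$.

Given that all four draws are small, $N$ has mean $4W(\mu)$. In the other cases let $\varepsilon\to0$, so that the small draws tend to $0$. Winning is a strict inequality, so each winner of the limiting sample also wins for small enough $\varepsilon$. We count these winners.
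\begin{itemize}
\item With one large draw, the limit $(0,0,0,d)$ has $N=1$.
\item With two, the limit $(0,0,c,d)$ has $N=2$, since $d<1\le2c$.
\item With three distinct large draws, the limit $(0,b,c,d)$ has $N=2$, since $1-b\ge2(1-c)$ gives $b+d<b+1\le2c$.
\end{itemize}
Three large draws are distinct with probability at least $1-3/n$. By Fatou's lemma,
\[
  4C\ge4p^4W(\mu)+4p^3q+2\cdot6p^2q^2+2\cdot4pq^3(1-3/n).
\]
Let $n\to\infty$ and take the supremum over $\mu$. This gives
\[
  (1-p^4)\,C\ge pq(p^2+3pq+2q^2)=pq(2-p).
\]
Dividing by $1-p^4=q(1+p+p^2+p^3)$ finishes the proof.
\end{proof}

\subsection{The supremum}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For every law $\mu$, Lemma~\ref{lem:square} and Proposition~\ref{prop:pointwise} give
\begin{equation}\label{eq:final}
  4W(\mu)=\E N\le\E[N+Q]\le\lambda+1=4\CBF.
\end{equation}
So $C\le\CBF$. Proposition~\ref{prop:lower} gives $C\ge\CBF$.
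\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:strict}]
The point mass at $0$ has $W=0$. Any other law $\mu$ gives positive mass to some interval $[s,2s]$ with $s>0$. Let $x\le z$ be the extreme points of the support of the restriction of $\mu$ to this interval, and put $h=(z-x)/4$. With positive probability, three draws lie in $[x,x+h]$ and the fourth lies in $[z-h,z]$. This remains true when $x=z$. The sorted sample then satisfies $2c\le a+d$ and $d\le2a$. So $abd$, $acd$ and $bcd$ are all $\kO$, which gives $Q=0$ and $N\le1$. On this event $N+Q<\lambda+1$, and therefore the second inequality in \eqref{eq:final} is strict.
\end{proof}

\begin{remark}[Where the scores come from]
This remark is motivation only. Iterating the construction gives laws on many widely separated scales, on which almost all triples are $\kX$, $\kH$ or $\kT$. Fix two points. Let $q$ be the mass of the scale of the larger one, and let $p$ be the total mass of the lower scales. In the limit, the mean score of a third point is $\gamma q-\delta p$ if the two points share a scale, and $\alpha q-\beta p$ if they do not. Both vanish at the optimal ratio $q/p=\theta$, so the square loses nothing. The four identities in \eqref{eq:identities} say that $N+Q=\lambda+1$ whether one, two, three or four sample points lie on the highest occupied scale. The rows $\kO$ and $\kP$ are not fixed by these conditions, and we chose them to keep the case analysis short.
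\end{remark}

%======================================================================
\section{Open problems}
%======================================================================

\subsection{Other coefficients}
By \cite{ZB}, the supremum of $\Prob[X_1+X_2+X_3<tX_4]$ is constant for $2<t\le(1+\sqrt{13})/2$. The proof there checks $493$ patterns. Is there a short table of scores for this interval?

\subsection{More summands}
The construction in Proposition~\ref{prop:lower} also gives lower bounds for the supremum of $\Prob[X_1+\dots+X_k<2X_{k+1}]$ with $k\ge4$. For which $k$ are they sharp, and does one square on triples still suffice to prove it?

\end{document}
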